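\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Deta}{\frac{\mathrm{d}}{\mathrm{d}\eta}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Validity of the Classical Half-Space Equation by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Lu and Sun proved that the end-states of the classical half-space equation and of
Wu and Guo's $\eps$-Milne equation differ by at most $C\eps^{2/3}$. Their proof alters
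the incoming data so as to remove the grazing singularity. We give a short proof that
leaves the data alone and estimates no derivative of either solution: both equations
are tested against one function, which is monotone in the normal velocity. The argument
applies to all bounded data and gives the rate $\eps$, which we show to be optimal.
\end{abstract}

\maketitle

\section{Introduction}

When the mean free path is small, the solution of a kinetic equation is close to
equilibrium except in a thin layer along the boundary. The layer is usually modelled by
a half-space equation, whose limit at infinity, the end-state, provides the boundary
value for the macroscopic equation. This paper is about how much the curvature of the
boundary can change that value.

The model is steady isotropic neutron transport in the unit disk $D$,
\begin{equation}\label{eq:full}
  \eps\,\omega\cdot\nabla_x F+F-\av{F}=0 \quad\text{in } D\times\mathbb S^1,
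  \qquad
  F=h \quad\text{for } x\in\del D,\ \omega\cdot x<0,
\end{equation}
where $\av{\cdot}$ is the average over directions. Let $\eta=(1-|x|)/\eps$, and let
$\theta$ be the angle of $\omega$ measured from the tangent, so that $\sin\theta$ is the
inward normal velocity. At each boundary point the classical half-space equation
$\sin\theta\,\del_\eta f+f-\av f=0$, with incoming data taken from $h$, has an end-state
$f_\infty$. The classical interior approximation \cite{BLP,BSS} is the harmonic function
$U_0$ with boundary values $f_\infty$.

Wu and Guo \cite{WG} discovered that $f$ can be wrong by an amount of order one near
grazing directions. They obtained a uniform approximation of $F$ by keeping a curvature
term in the layer equation, which they called the $\eps$-Milne equation. Li, Lu and Sun
\cite[Theorem~2.1]{LLS} then proved that its end-state $f_{\infty,\eps}$ satisfies
$\abs{f_\infty-f_{\infty,\eps}}\le C\eps^{2/3}$, so that $U_0$ remains correct away from
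the boundary. They modify the data within an angle $\beta$ of grazing to make the
classical solution Lipschitz, and prove exponentially weighted bounds of size $1/\beta$
for its derivatives. An $L^1$ stability estimate and an approximate conservation law,
the latter resting on the uniform decay theorem of \cite{WG}, then give an error
$\beta^2+\eps/\beta$.

We know of no other proof of this comparison. It is quoted with the exponent $2/3$ by
Guo and Wu \cite{GW}, who justify $U_0$ in $L^2$ on smooth domains by cutting off the
grazing directions of the layer. Among other related results, BV estimates for the
Milne problem of the Boltzmann equation are proved in \cite{EGMW}, and polygonal domains
are treated in \cite{OW}.

Here we prove, for arbitrary bounded data, that
\begin{equation}\label{eq:intro}
  \abs{f_\infty-f_{\infty,\eps}}\le C\eps .
\end{equation}
The tool is the linearly growing solution $\Phi$ of the adjoint classical equation.
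Testing the $\eps$-Milne equation against $\Phi$ moves the $\theta$-derivative in the
curvature term onto $\Phi$, so what we need is an $L^1$ bound for
$\cos\theta\,\del_\theta\Phi$. This function is singular at grazing, but it is
nonnegative. Its norm is therefore a conserved flux:
\[
  \av{\abs{\cos\theta\,\del_\theta\Phi}}
  =\av{\cos\theta\,\del_\theta\Phi}
  =\av{\Phi\sin\theta}=\tfrac12 .
\]
This line replaces the modification of the data, the derivative bounds and the choice
of $\beta$. The only fact about half-space problems that we quote in proving
\eqref{eq:intro} is that solutions exist. The maximum principle and the uniform decay
are proved below, in a paragraph each.

The ingredients have a long history. The formula for $f_\infty$ in terms of the growing
solution is the classical $H$-function formula \cite{Ch,BSS}; see \cite{GK} for the use
of the adjoint problem to compute end-states, and \cite{dEW} for two dimensions. The
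monotonicity of the Milne density goes back to Hopf \cite{Hopf}. The moment identities
\eqref{eq:moments} are those used in \cite{WG,LLS}, and Lemma~\ref{lem:max} starts from
the same flux inequality as the stability estimate of \cite{LLS}.
Lemma~\ref{lem:decay} is a version of the decay theorem of \cite{WG}, which we prove by
Doeblin's argument (see \cite{CM}). What we add is the use of the sign of
$\cos\theta\,\del_\theta\Phi$ to control the curvature term. The regularization to
arbitrary order in \cite[Section~4]{LLS} is a separate result, which we neither use nor
reprove.

Section~\ref{sec:comparison} contains the whole proof of \eqref{eq:intro}, followed by
its consequence for $F-U_0$. Section~\ref{sec:optimal} is a supplement, showing that the
rate cannot be improved.

\section{Comparison of the End-States}\label{sec:comparison}

Fix a boundary point and let $h_0\in L^\infty(0,\pi)$ be the incoming data there. For
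$\eta>0$ and $\theta\in\mathbb R/2\pi\mathbb Z$, the classical half-space equation is
\begin{equation}\label{eq:classical}
\begin{gathered}
  \sin\theta\,\del_\eta f+f-\av f=0,\\
  f(0,\theta)=h_0(\theta)\ \text{ for }\sin\theta>0,
  \qquad f\to f_\infty\ \text{ as }\eta\to\infty,
\end{gathered}
\end{equation}
and the $\eps$-Milne equation is
\begin{equation}\label{eq:milne}
\begin{gathered}
  \sin\theta\,\del_\eta f_\eps
  -\frac{\eps\psi(\eps\eta)}{1-\eps\eta}\cos\theta\,\del_\theta f_\eps
  +f_\eps-\av{f_\eps}=0,\\
  f_\eps(0,\theta)=h_0(\theta)\ \text{ for }\sin\theta>0,
  \qquad f_\eps\to f_{\infty,\eps}\ \text{ as }\eta\to\infty .
\end{gathered}
\end{equation}
Here $\av f=\frac1{2\pi}\int_{-\pi}^{\pi}f\dd\theta$, and $\psi$ is a smooth cut-off
with $0\le\psi\le1$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For every
bounded $h_0$, each problem has a bounded solution that tends to a constant
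\cite[Section~3]{WG}. Writing $\osc$ for the essential supremum minus the essential
infimum, we have

\begin{thm}\label{thm:main}
Let $f$ and $f_\eps$ solve \eqref{eq:classical} and \eqref{eq:milne}. Then for every
$\eps>0$,
\[
  \abs{f_\infty-f_{\infty,\eps}}\le\min(1,64\eps)\,\osc h_0 .
\]
\end{thm}

\begin{rmk}
Since $\min(1,64\eps)\le16\eps^{2/3}$, this contains \cite[Theorem~2.1]{LLS}.
\end{rmk}

\noindent\textit{Notation.} We treat the two equations together, as
\begin{equation}\label{eq:g}
  Tg+g-\av g=0,
  \qquad T=\sin\theta\,\del_\eta-k(\eta)\cos\theta\,\del_\theta,
\end{equation}
with $k=0$ or $k=\eps\psi(\eps\eta)/(1-\eps\eta)$. In both cases $0\le k\le4\eps$, and
$V(\eta)=\int_0^\eta k$ is nonnegative and bounded. A \emph{solution} is a bounded
function $g$ that satisfies \eqref{eq:g} in distributions, or equivalently along almost
every characteristic, and tends in $L^1(\mathrm d\theta)$ to a constant $g_\infty$ as
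$\eta\to\infty$. Because $g$ is Lipschitz along characteristics, the chain rule holds
for $T$, and the traces $g(\eta,\cdot)$ are continuous in $L^1(\mathrm d\theta)$ for
$\eta\ge0$. Pointwise statements are understood almost everywhere.

\medskip

If $G$ and $TG$ are locally bounded, an integration by parts in $\theta$ gives
\begin{equation}\label{eq:div}
  \Deta\left(e^{-V}\av{G\sin\theta}\right)=e^{-V}\av{TG}.
\end{equation}
For $G=g\zeta$, with $g$ a solution and $\zeta$ smooth, this is Green's identity
\begin{equation}\label{eq:green}
  \Deta\left(e^{-V}\av{g\zeta\sin\theta}\right)
  =e^{-V}\av{g\,(T\zeta-\zeta+\av\zeta)}.
\end{equation}
The choice $\zeta=1$ shows that $e^{-V}\av{g\sin\theta}$ is constant, and its limit at
infinity is zero. Choosing next $\zeta=e^V\sin\theta$, we obtain
\begin{equation}\label{eq:moments}
  \av{g\sin\theta}=0,
  \qquad
  \Deta\av{g\sin^2\theta}=-k\av{g\cos2\theta}.
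\end{equation}

Three lemmas prepare for the proof. We begin with the maximum principle.

\begin{lem}\label{lem:max}
Let $g$ be a solution and $a\ge0$. If $g(a,\theta)\le m$ for $\sin\theta>0$, then
$g\le m$ for $\eta\ge a$. The same holds for lower bounds.
\end{lem}

\begin{proof}
The function $p=(g-m)_+$ satisfies
\begin{equation}\label{eq:kato}
  Tp+p-\av p=\mathbf 1_{\{g>m\}}\av{g-m}-\av p\le0 .
\end{equation}
Hence $\av{Tp}\le0$, and $J=e^{-V}\av{p\sin\theta}$ is nonincreasing by \eqref{eq:div}.
But $J(a)\le0=J(\infty)$, so $J=0$ on $[a,\infty)$. It follows that $p(a,\cdot)=0$ and
that \eqref{eq:kato} is an equality for $\eta>a$. Thus $p$ is itself a solution there,
and \eqref{eq:moments} with $-\cos2\theta\le\sin^2\theta$ gives
$\Deta\av{p\sin^2\theta}\le k\av{p\sin^2\theta}$. By Gronwall's inequality, $p=0$ for
$\eta\ge a$. For lower bounds, consider $-g$.
\end{proof}

The second lemma gives a rate of decay that does not depend on $\eps$.

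\begin{lem}\label{lem:decay}
Suppose $k\le1/8$, and let $g$ be a solution with incoming data $h_0$. Then
\[
  \norm{g(\eta,\cdot)-g_\infty}_{L^\infty}
  \le\left(\tfrac{15}{16}\right)^{\lfloor\eta\rfloor}\osc h_0 .
\]
\end{lem}

\begin{proof}
Let $\Omega(a)$ be the oscillation of $g$ on $\{\eta>a\}$. Lemma~\ref{lem:max} gives
$\Omega(0)\le\osc h_0$, so it is enough to prove $\Omega(a+1)\le\frac{15}{16}\Omega(a)$.
After an affine change of $g$, we may assume that $\Omega(a)=1$ and $0\le g\le1$ on
$\{\eta>a\}$. Replacing $g$ by $1-g$ if necessary, we may also assume that
$\av{g\sin^2\theta}(a+1)\ge\frac14$. Then by \eqref{eq:moments},
\[
  \av g\ge\av{g\sin^2\theta}\ge\tfrac14-\tfrac18=\tfrac18
  \qquad\text{on }[a,a+2].
\]
The backward characteristic from $(a+1,\theta)$ stays in this strip for a unit time,
since $\abs{\sin\theta}\le1$. Integrating \eqref{eq:g} along it gives
$g(a+1,\theta)\ge\frac18\int_0^1e^{-t}\dd t>\frac1{16}$. By Lemma~\ref{lem:max},
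$\frac1{16}\le g\le1$ on $\{\eta>a+1\}$.
\end{proof}

The third lemma supplies the test function. It does not involve $\eps$ or $h_0$.

\begin{lem}\label{lem:Phi}
There is a nondecreasing function $\rho$ on $\mathbb R$, with $\rho(\eta)=0$ for
$\eta<0$ and $\eta\le\rho(\eta)\le\eta+1$ for $\eta\ge0$, such that
\begin{equation}\label{eq:Phi}
  \Phi(\eta,\theta)=\int_0^\infty e^{-t}\rho(\eta+t\sin\theta)\dd t
\end{equation}
satisfies, for $\eta\ge0$,
\begin{equation}\label{eq:adjoint}
  \sin\theta\,\del_\eta\Phi-\Phi+\av\Phi=0,
  \qquad \av{\Phi\sin\theta}=\tfrac12 .
\end{equation}
\end{lem}

\begin{proof}
Let $u$ solve \eqref{eq:classical} with incoming data $\sin\theta$. By
Lemma~\ref{lem:max}, $0\le u\le1$. The function $M=\eta-\sin\theta+u$ satisfies
$\sin\theta\,\del_\eta M+M-\av M=0$ and has zero incoming data. Set
$\rho=\av M=\eta+\av u$ for $\eta\ge0$, and $\rho=0$ for $\eta<0$. Integration along
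characteristics gives
\[
  M(\eta,\theta)=\int_0^\infty e^{-t}\rho(\eta-t\sin\theta)\dd t\ge0 .
\]
For $s>0$, the difference
$M(\eta+s,\theta)-M(\eta,\theta)=s+u(\eta+s,\theta)-u(\eta,\theta)$ is a bounded
solution with end-state $s$ and incoming data $M(s,\theta)\ge0$. It is nonnegative by
Lemma~\ref{lem:max}, so $\rho$ is nondecreasing. Finally
$\Phi(\eta,\theta)=M(\eta,-\theta)$. This gives the equation in \eqref{eq:adjoint}, and
also $\av{\Phi\sin\theta}=\av{\sin^2\theta}-\av{u\sin\theta}=\frac12$ by
\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:max} gives $\abs{f_\infty-f_{\infty,\eps}}\le\osc h_0$. We may therefore
assume $\eps\le1/64$, so that Lemma~\ref{lem:decay} applies.

To use $\Phi$ in \eqref{eq:green}, we average its translates. Fix
$0\le\chi\in C_c^\infty(0,1)$ with integral one. For $0<\delta<1$ put
$\rho_\delta(\eta)=\int\chi(s)\rho(\eta+\delta s)\dd s$ and
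\[
  \Phi_\delta(\eta,\theta)=\int\chi(s)\,\Phi(\eta+\delta s,\theta)\dd s
  =\int_0^\infty e^{-t}\rho_\delta(\eta+t\sin\theta)\dd t .
\]
By the first expression, $\Phi_\delta$ satisfies \eqref{eq:adjoint}. By the second, it
is a smooth function of $\eta$ and $\sin\theta$, nondecreasing in $\sin\theta$. Therefore
\begin{equation}\label{eq:key}
  w_\delta:=\cos\theta\,\del_\theta\Phi_\delta\ge0,
  \qquad \av{w_\delta}=\av{\Phi_\delta\sin\theta}=\tfrac12 .
\end{equation}

Let $g$ be either $f$ or $f_\eps$. Apply \eqref{eq:green} to the solution $g-g_\infty$
with $\zeta=\Phi_\delta$, for which $T\zeta-\zeta+\av\zeta=-kw_\delta$. There is no
contribution from infinity, since $\Phi_\delta$ grows linearly and $g-g_\infty$ decays
exponentially. Hence
\begin{equation}\label{eq:identity}
  2\av{(g-g_\infty)\Phi_\delta\sin\theta}(0)
  =2\int_0^\infty ke^{-V}\av{(g-g_\infty)w_\delta}\dd\eta .
\end{equation}
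By \eqref{eq:key} and Lemma~\ref{lem:decay}, the right side is bounded in absolute value
by
\[
  \int_0^\infty k\,\norm{g(\eta,\cdot)-g_\infty}_{L^\infty}\dd\eta
  \le16\norm{k}_{L^\infty}\osc h_0 .
\]
On the left side let $\delta\to0$. Then $\Phi_\delta(0,\theta)\sin\theta$ converges
boundedly to $W(\theta):=\Phi(0,\theta)\sin\theta$, which vanishes for $\sin\theta<0$ by
\eqref{eq:Phi} and has average $\frac12$. We conclude that
\begin{equation}\label{eq:final}
  \abs{\frac1\pi\int_0^\pi h_0W\dd\theta-g_\infty}
  \le16\norm{k}_{L^\infty}\osc h_0 .
\end{equation}
For $g=f$ we have $k=0$, so $f_\infty=\frac1\pi\int_0^\pi h_0W\dd\theta$. For $g=f_\eps$
we have $k\le4\eps$, and \eqref{eq:final} is the theorem.
\end{proof}

\begin{rmk}
The convention $0\le\psi\le1$ affects only the constant. Without it we still have
$\abs k\le C\eps$ and $\abs V\le C$, and only the Gronwall step in Lemma~\ref{lem:max}
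needs a substitute. Since $e^{-V}\cos\theta$ is constant on characteristics, for
$\theta$ near $-\pi/2$ the backward characteristic from $(a,\theta)$ runs to
$\eta=\infty$ with speed bounded below. Integrating $Tp+p=\av p$ along it and using
$p(a,\theta)=0$ gives $\av p=0$ on $(a,\infty)$.
\end{rmk}

As in \cite{LLS}, the passage to the disk goes through the expansion of Wu and Guo
\cite[Theorem~1.2 of the arXiv version]{WG}. It states that if $h$ is $C^3$ on the
incoming boundary, then
\begin{equation}\label{eq:WG}
  \norm{F-U_{0,\eps}-\psi_0(\eps\eta)(f_\eps-f_{\infty,\eps})}
  _{L^\infty(D\times\mathbb S^1)}\le C\eps
\end{equation}
for small $\eps$, where $U_{0,\eps}$ is harmonic with boundary values $f_{\infty,\eps}$
and $\psi_0$ is a fixed cut-off.

\begin{cor}
For such $h$ and $\eps$, and for $0<\alpha<1$, the solution of \eqref{eq:full} satisfies
\[
  \norm{F-U_0}_{L^\infty(\alpha D\times\mathbb S^1)}\le C(\alpha)\,\eps .
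\]
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} and the maximum principle for harmonic functions give
$\abs{U_0-U_{0,\eps}}\le64\eps\osc h$. On $\alpha D$ we have $\eta\ge(1-\alpha)/\eps$,
so the layer term in \eqref{eq:WG} is exponentially small by Lemma~\ref{lem:decay}.
\end{proof}

\section{Optimality of the Rate}\label{sec:optimal}

The best exponent was left open in \cite[Remark~2.1]{LLS}. We show that it is $1$ by
computing the first-order term in \eqref{eq:identity}. Curvature corrections of a
similar kind, for the extrapolation length, go back to Davison \cite{Dav}. We keep the
notation of Section~\ref{sec:comparison}.

\begin{thm}
For every $h_0\in L^\infty(0,\pi)$,
\begin{equation}\label{eq:limit}
  \lim_{\eps\to0}\frac{f_\infty-f_{\infty,\eps}}{\eps}
  =\frac1{2\pi}\int_0^\pi(h_0-f_\infty)\,W''(\theta)\sin\theta\dd\theta .
\end{equation}
The limit is positive if $h_0$ is nonnegative, nonzero and supported in $(0,1/60)$.
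\end{thm}

\begin{proof}
Write $v=f-f_\infty$.

\medskip
\noindent\underline{Step 1. The limit in $\eps$.}
Let $\eta>0$. As $\rho$ is continuous on $(0,\infty)$, formula \eqref{eq:Phi} shows that
$\Phi(\eta,\cdot)$ is a continuous nondecreasing function of $\sin\theta$. The
substitution $s=t\abs{\sin\theta}$ shows that it is smooth where $\sin\theta\ne0$. It is
therefore absolutely continuous, and $w=\cos\theta\,\del_\theta\Phi$ is a nonnegative
function with $\av w=\frac12$. The averages $w_\delta$ of its translates converge to $w$
in $L^1$ on bounded sets. Thus \eqref{eq:identity} yields
\[
  f_\infty-f_{\infty,\eps}
  =2\int_0^\infty ke^{-V}\av{(f_\eps-f_{\infty,\eps})w}\dd\eta .
\]

Next, $f_\eps\to f$ weak-$*$ in $L^\infty$. To see this, integrate \eqref{eq:green} in
$\eta$, with $\zeta$ compactly supported and $\zeta(0,\theta)=0$ for $\sin\theta<0$, and
let $\eps\to0$. Every weak-$*$ limit point then satisfies the classical equation with
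incoming data $h_0$. It tends to $f_\infty$ by Lemma~\ref{lem:decay} and
Theorem~\ref{thm:main}, so it equals $f$ by Lemma~\ref{lem:max}. Moreover
$ke^{-V}/\eps\to1$ boundedly, and Lemma~\ref{lem:decay} makes the tails of the integrals
uniformly small. Hence
\begin{equation}\label{eq:step1}
  \lim_{\eps\to0}\frac{f_\infty-f_{\infty,\eps}}{\eps}
  =2\int_0^\infty\av{vw}\dd\eta
  =\lim_{\delta\to0}\,2\int_0^\infty\av{vw_\delta}\dd\eta .
\end{equation}

\medskip
\noindent\underline{Step 2. Reduction to the boundary.}
Let $A=1-\sin\theta\,\del_\eta$ and $W_\delta=\Phi_\delta\sin\theta$. From
$A\Phi_\delta=\av{\Phi_\delta}=\rho_\delta$ we get
\[
  AW_\delta=\rho_\delta\sin\theta,
  \qquad \del_\eta W_\delta=\Phi_\delta-\rho_\delta,
  \qquad A(\eta\Phi_\delta)=\eta\rho_\delta-W_\delta .
\]
Differentiating the first identity twice in $\theta$ and using the second gives
$A\del_\theta^2W_\delta=2w_\delta-W_\delta$. So
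$\zeta=\del_\theta^2W_\delta-\eta\Phi_\delta$ satisfies $A\zeta-\av\zeta=2w_\delta$. It
grows at most quadratically, and \eqref{eq:green} with $k=0$ gives
\[
  2\int_0^\infty\av{vw_\delta}\dd\eta=\av{v(0,\cdot)Z_\delta},
  \qquad Z_\delta(\theta)=\sin\theta\,\del_\theta^2W_\delta(0,\theta).
\]
Integrating by parts in $t$, we find
$\del_\theta W_\delta(0,\theta)
=\cos\theta\int_0^\infty te^{-t}\rho_\delta(t\sin\theta)\dd t$, and then
\begin{align}
  Z_\delta
  &=\sin\theta\cos^2\theta\int_0^\infty t^2e^{-t}\rho_\delta'(t\sin\theta)\dd t
    -\sin^2\theta\int_0^\infty te^{-t}\rho_\delta(t\sin\theta)\dd t \label{eq:Z}\\
  &=\int_0^\infty e^{-t}\left((t^2-2t)\cos^2\theta-t\sin^2\theta\right)
    \rho_\delta(t\sin\theta)\dd t . \notag
\end{align}
By the last expression, $Z_\delta$ converges boundedly as $\delta\to0$. Its limit $Z$
vanishes on $(-\pi,0)$ and equals $W''\sin\theta$ on $(0,\pi)$. Together with
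\eqref{eq:step1}, this proves \eqref{eq:limit}.

\medskip
\noindent\underline{Step 3. The sign.}
Let $c=\frac1\pi\int_0^\pi W\sin\theta\dd\theta$. Since
$\av{Z_\delta}=-\av{W_\delta\sin\theta}(0)$, we have $\int_0^\pi Z\dd\theta=-\pi c$.
Using $f_\infty=\frac1\pi\int_0^\pi h_0W\dd\theta$, we can write the limit as
\[
  \frac1{2\pi}\int_0^\pi h_0\,(Z+cW)\dd\theta .
\]
On $(0,\pi)$, \eqref{eq:Z} gives $Z\ge-3\sin^2\theta$, because $\rho_\delta'\ge0$ and
$\rho(\eta)\le\eta+1$. Also
$\rho(0)=\av u(0)\ge\frac1{2\pi}\int_0^\pi\sin\theta\dd\theta=\frac1\pi$, so
$W\ge\frac1\pi\sin\theta$ and $c\ge\frac1{2\pi}$. Therefore
\[
  Z+cW\ge\sin\theta\left(\frac1{2\pi^2}-3\sin\theta\right)>0
  \qquad\text{for }0<\theta<\tfrac1{60}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} C.~Bardos, R.~Santos and R.~Sentis,
\emph{Diffusion approximation and computation of the critical size},
Trans. Amer. Math. Soc. \textbf{284} (1984), 617--649.

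\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~C.~Papanicolaou,
\emph{Boundary layers and homogenization of transport processes},
Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 53--157.

\bibitem{CM} J.~A.~Ca\~nizo and S.~Mischler,
\emph{Harris-type results on geometric and subgeometric convergence to equilibrium for
stochastic semigroups}, arXiv:2110.09650.

\bibitem{Ch} S.~Chandrasekhar, \emph{Radiative Transfer}, Clarendon Press, Oxford, 1950.

\bibitem{Dav} B.~Davison,
\emph{Influence of a black sphere and of a black cylinder upon the neutron density in an
infinite non-capturing medium}, Proc. Phys. Soc. A \textbf{64} (1951), 881--902.

\bibitem{dEW} E.~d'Eon and M.~M.~R.~Williams,
\emph{Isotropic scattering in a flatland half-space}, arXiv:1802.02120.

\bibitem{EGMW} R.~Esposito, Y.~Guo, R.~Marra and L.~Wu,
\emph{Ghost effect from Boltzmann theory}, arXiv:2301.09427.

\bibitem{GK} F.~Golse and A.~Klar,
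\emph{A numerical method for computing asymptotic states and outgoing distributions for
kinetic linear half-space problems}, J. Stat. Phys. \textbf{80} (1995), 1033--1061.

\bibitem{GW} Y.~Guo and L.~Wu,
\emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{Hopf} E.~Hopf, \emph{Mathematical Problems of Radiative Equilibrium},
Cambridge University Press, 1934.

\bibitem{LLS} Q.~Li, J.~Lu and W.~Sun,
\emph{Validity and regularization of classical half-space equations},
J. Stat. Phys. \textbf{166} (2017), 398--433; arXiv:1606.01311.

\bibitem{OW} Z.~Ouyang and L.~Wu,
\emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal
domains}, arXiv:2609.00698.

\bibitem{WG} L.~Wu and Y.~Guo,
\emph{Geometric correction for diffusive expansion of steady neutron transport equation},
Comm. Math. Phys. \textbf{336} (2015), 1473--1553; arXiv:1404.2583.

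\end{thebibliography}

\end{document}
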